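\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{\Large Quantum systems in a magnetic field on a surface with a second order integral: the local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All magnetic Schr\"odinger operators on analytic surfaces that commute with a second order operator are determined locally. The Planck constant is fixed and no classical limit is assumed. In the generic case the field is generated by at most five point sources, and the system is built from six explicit families. Three of them require a source strength tied to $\hbar$. The polar case reduces to explicit linear ordinary differential equations. The result also describes the non-ruled surfaces in projective space with a two-parameter family of projective deformations.
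\end{abstract}

\section{Introduction}

This article deals with a charged quantum particle on an analytic Riemannian surface, with Hamiltonian
\begin{equation}\label{H}
H=(-i\hbar\nabla+\mathcal A)^2+U .
\end{equation}
We look for all metrics, magnetic fields $d\mathcal A$ and potentials $U$ for which a Hermitian second order operator $F$, independent of $H$, satisfies
\begin{equation}
[H,F]=0 .
\end{equation}
Throughout, $\hbar\neq0$ is a fixed number, the data are analytic, and we work near a generic point.

Without a field the answer is given by the separable Liouville systems. With a field, the classical problem in the Euclidean plane was studied in \cite{DGRW,MW}. B\'erub\'e and Winternitz \cite{BW} solved the quantum problem in the plane for integrals of cartesian and polar type. They observed that only one determining equation contains $\hbar$. The others are solved in terms of functions of one variable, and the last is then treated as a functional equation. We carry out this plan on an arbitrary surface.

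Many systems on curved surfaces are known \cite{FF,FV,Y}. Marikhin and Sokolov \cite{MS} brought the classical problem to a canonical form governed by an Euler--Darboux equation. They obtained several families by expanding near its singular line and by using solutions with poles. We take these three devices from them. Marikhin \cite{M} extended the canonical form to operators and gave a classification that he calls almost complete. Veselov and Ye \cite{VY} treated constant fields. The local description for quadratic integrals is listed as an open problem, in its classical form, in \cite{BMMT}. The link with projective deformations of surfaces is explained by Ferapontov \cite{F1,F2}.

Here we prove completeness in the quantum case. We assume neither that the unknown functions are meromorphic nor that they continue to the singular line. The main tool is a first integral of the $\hbar$-dependent determining equation.

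Section 2 contains the determining equations and this integral. In Section 3 we list six families, state the classification for the generic type, and verify the families. Section 4 shows that every field comes from finitely many sources, and Section 5 that the list is complete. Section 6 treats the polar and cartesian types, and Section 7 gives consequences.

\section{Formulation of the problem}

\subsection{Determining equations}

If the principal symbols of $F$ and $H$ are proportional, the factor is constant and the problem reduces to first order integrals. We leave this case aside. By Liouville's classical theorem there are then coordinates in which the metric is $\lambda(dx^2+dy^2)$, with $\lambda=u(x)-v(y)$, and $F$ has principal symbol $(vp_x^2+up_y^2)/\lambda$.

Put $H_1=uH-F$ and $H_2=F-vH$. The eigenvalue equations $H\Psi=h\Psi$, $F\Psi=g\Psi$ become $L_1\Psi=L_2\Psi=0$, where $L_1=H_1-hu+g$ and $L_2=H_2+hv-g$. They express $\Psi_{xx}$ and $\Psi_{yy}$ through lower derivatives.

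The operator $\lambda[H,F]$ differs from $[L_1,L_2]$ by first order operators applied to $L_1$ and $L_2$. Its remainder modulo $L_1,L_2$ is therefore the compatibility condition of this system. Since $[H,F]$ has order at most two, it vanishes exactly when the system is compatible for all $h,g$.

One of the compatibility conditions allows a gauge in which
\begin{equation}
H_1=p_x^2+2\beta p_y+i\hbar\beta_y+V,\qquad H_2=p_y^2+2\gamma p_x+i\hbar\gamma_x+W,
\end{equation}
where $p_x=-i\hbar\partial_x$ and $p_y=-i\hbar\partial_y$. The others are
\begin{gather}
2\lambda\beta_y=-2\lambda\gamma_x=\gamma u'+\beta v',\label{d1}\\
V_y=-2\gamma\beta_x-4\beta\gamma_x,\qquad W_x=-2\beta\gamma_y-4\gamma\beta_y,\label{d2}\\
\tfrac{\hbar^2}{2}\gamma_{xxx}-2\gamma_xV-\gamma V_x=\tfrac{\hbar^2}{2}\beta_{yyy}-2\beta_yW-\beta W_y .\label{d3}
\end{gather}
The Hamiltonian is
\[
H=\lambda^{-1}\big[(p_x+\gamma)^2+(p_y+\beta)^2+V+W-\beta^2-\gamma^2\big].
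\]
The case $\beta=\gamma=0$ is separable and is excluded. We call the type \emph{generic}, \emph{polar} or \emph{cartesian} when two, one or none of $u,v$ are nonconstant. From now on all functions may be complex, and $\eta=\hbar^2/16$.

\subsection{The generic type}

Take $u,v$ as coordinates and put
\begin{equation}
u'^2=S_1(u),\quad v'^2=-S_2(v),\quad \beta=u'a/\lambda,\quad \gamma=v'\bar a/\lambda .
\end{equation}
A bar denotes the exchange $u\leftrightarrow v$, $a\leftrightarrow\bar a$, $1\leftrightarrow2$, not complex conjugation. Eq.~\eqref{d1} becomes
\begin{equation}\label{ED}
a_v=\bar a_u=(\bar a-a)/2\lambda .
\end{equation}
On quantities of weight $j$ define $X=2\lambda\partial_u+j$ and $\bar X=-2\lambda\partial_v-j$. They change the weight by $+2$ and $-2$, obey the Leibniz rule, and satisfy $[X,\bar X]=4j$. A quantity of weight $j$ killed by $\bar X$ is $\lambda^{j/2}$ times a function of $u$.

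By \eqref{ED} there are functions $M_j$ of odd weight $j$ with
\begin{equation}\label{tower}
M_1=a,\quad M_{-1}=\bar a,\quad XM_j=jM_{j+2},\quad \bar XM_j=-jM_{j-2}.
\end{equation}
We write $c,d,\bar c,\bar d$ for $M_3,M_5,M_{-3},M_{-5}$. Eq.~\eqref{d2} integrates to
\begin{equation}\label{V}
V=S_1(5a^2-2ac)/\lambda^2-S_1'a^2/\lambda+f_1(u),\qquad W=-\bar V .
\end{equation}
Eq.~\eqref{d3} becomes $\cE=\bar\cE$, where
\[
\cE=\hbar^2\big(\tfrac12S_1\partial_u^3+\tfrac34S_1'\partial_u^2+\tfrac14S_1''\partial_u\big)(\bar a/\lambda)-2V(\bar a/\lambda)_u-V_u\bar a/\lambda .
\]
For given $M_j$ this is linear in $(S_1,S_2,f_1,f_2)$. Adding one linear function to both $f_i$ only shifts $H$ and $F$ by constants. We call such a change \emph{trivial}.

Let $\hat f_i=f_i+\eta S_i''/4$. Introduce
\[
s_0=S_1\lambda^{-5/2},\quad \bar s_0=-S_2\lambda^{-5/2},\quad
\Phi=\hat f_1\lambda^{-1/2},\quad \bar\Phi=-\hat f_2\lambda^{-1/2},
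\]
of weights $-5,5,-1,1$. Then define the following quantities and their barred versions:
\begin{gather*}
s_1=\tfrac12Xs_0,\quad s_2=\tfrac14Xs_1,\quad \Delta=Xs_2-6\bar s_2,\quad \varphi=\bar\Phi-\tfrac12X\Phi,\\
Y=s_0d+s_1c+s_2a+\bar s_2\bar a+\bar s_1\bar c+\bar s_0\bar d,\qquad \Theta=\Delta\bar a+\bar\Delta a,\\
A=s_0(2ad+c^2)+2s_1ac+s_2a^2-2\bar s_0\bar a\bar c-\bar s_1\bar a^2+\varphi .
\end{gather*}
Substituting \eqref{tower} and \eqref{V} into $\cE$, we obtain the last determining equation as
\begin{equation}\label{D}
D\equiv\lambda^{3/2}(\cE-\bar\cE)=\bar aA+a\bar A+a\bar aY-\tfrac\eta4(12Y-\Theta)=0 .
\end{equation}
The commutator $[X,\bar X]$ gives $\bar Xs_0=0$, $\bar Xs_1=10s_0$, $\bar Xs_2=8s_1$, $\bar X\Delta=-6\bar\Delta$ and $\bar X\varphi=-2\bar\varphi$. Hence
\begin{equation}\label{id}
\bar XXY=15Y-\Theta,\qquad \bar XA=-2(\bar A+\bar aY).
\end{equation}
Now put
\begin{equation}\label{I}
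I=a^2A-\tfrac\eta4B,\qquad B=XA-2aXY .
\end{equation}
From \eqref{id} we get $\bar XB=-2a(12Y-\Theta)$, and so $\bar XI=-2aD$. Thus on every solution \emph{$I\lambda^{-3/2}$ depends on $u$ only}, and $\bar I\lambda^{-3/2}$ on $v$ only.

Explicitly,
\begin{align}
B&=8s_0cd+4s_1c^2-(4\bar s_2+\Delta)a^2-8\bar s_1a\bar a-8\bar s_0a\bar c-4\bar s_0\bar a^2+X\varphi,\notag\\
I&=2s_0(a^3-\eta c)d+(s_0a^2-\eta s_1)c^2+2s_1a^3c-2\bar s_0a(a\bar a-\eta)\bar c+\dots,\label{Ie}\\
D&=3(a\bar a-\eta)Y+s_0(\bar ac^2-2a^2c)+\bar s_0(a\bar c^2-2\bar a^2\bar c)+\dots\label{De}
\end{align}
The dots are polynomials in $a,\bar a$ of degree at most four and three, respectively.

These equations are invariant under a common M\"obius transformation of $u$ and $v$, with $S_i$ and $\hat f_i$ treated as binary forms of degrees $5$ and $1$. For the inversion $u\to-1/u$, a quantity of weight $j$ is multiplied by $(u/v)^{j/2}$.

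\section{Six integrable families}

\subsection{The list}

Let $r(t)=\sqrt{(v-t)/(u-t)}$, and let $\rho(t)$ be a rational function vanishing at infinity. Then
\begin{equation}\label{src}
M_j=\sum_e\Res_{t=e}\,\rho(t)\,r(t)^j
\end{equation}
solves \eqref{tower}. We call the poles $e$ of $\rho$ \emph{sources}. The order of a pole is its \emph{multiplicity} and the residue is its \emph{strength}. Changing the branch of $r(e)$ changes the sign of the principal part at $e$.

A M\"obius transformation can move a source to infinity. There a simple source contributes a constant to $M_j$, and a double source of strength zero contributes a multiple of $j\lambda$.

\medskip\noindent\textbf{I.} For polynomials $S$ and $G$ with $\deg S=5$ and $\deg G\le4$,
\[
\rho=G/S,\qquad S_1=S_2=S,\qquad \hat f_1=\hat f_2=(G^2\bmod S)/S .
\]

\noindent\textbf{II.} Here $u=p^n$ and $v=q^n$ with $n=1$ or $2$, and $p'^2=E_1(p)$, $q'^2=-E_2(q)$. Further,
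\begin{equation}\label{II}
\beta=\frac{\alpha p'}{p-q},\quad \gamma=\frac{\alpha q'}{p-q},\quad
V=\frac{3\alpha^2E_1}{(p-q)^2}-\frac{\alpha^2E_1'}{p-q}+g_1(p),\quad W=-\bar V .
\end{equation}
The function $E_1=E_2=E$ is a polynomial of degree at most six, and $g_1=g_2$ is $(\alpha^2-4\eta)E''/10$ plus any quadratic polynomial.

\medskip\noindent\textbf{III.} Eq.~\eqref{II} holds with $\alpha=\pm\hbar/2$. The functions $E_1,E_2$ are arbitrary, and $g_1=g_2$ is quadratic.

\medskip\noindent\textbf{IV.} Here $M_j=\alpha j\lambda$ and $S_i=\sigma t^3+\tau_it^2+(\text{any linear function})$, with
\[
f_1=\alpha^2\big((tS_1)'+\tau_2t^2\big)+C_1,\qquad f_2=\alpha^2\big((tS_2)'+\tau_1t^2\big)+C_2 .
\]

\noindent\textbf{V.} For any constant $\mu$,
\[
M_j=\hbar/4+\mu(v/u)^{j/2},\qquad S_1=S_2=1,\qquad f_1=f_2=2\mu^2/t^2 .
\]

\noindent\textbf{VI.} Let $P$ be a monic quadratic and let $n\in\{0,1,2\}$. Let $Q$ be a polynomial of degree at most two, divisible by $\prod_{i=1}^{2-n}(t-\epsilon_i)$. Then
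\begin{gather}
\rho=\frac{\alpha+n\hbar P'/8}{P}+\frac\hbar4\sum_{i=1}^{2-n}\frac1{t-\epsilon_i},\qquad S_1=-S_2=S=P^{3/2}Q,\notag\\
f_1=-f_2=\tfrac12S\rho^2-\tfrac\hbar8(3S\rho'+2S'\rho).\label{VI}
\end{gather}
The branches are fixed by $r=1$ on $u=v$.

\begin{theorem}\label{t1}
For a system of generic type, the $M_j$ are given by \eqref{src} after a M\"obius transformation. Up to a trivial change, $(S_1,S_2,f_1,f_2)$ is a sum of quadruples from I--VI. Each of them is taken, after a M\"obius transformation and analytic continuation, with these same $M_j$. Conversely, every such sum with $S_1S_2\ne0$ defines commuting operators.
\end{theorem}

Sums matter because one configuration of sources can occur in several families.

Families I, II and IV are quantum forms of the classes in \cite{MS}. Family III with $n=1$ is the example of \cite{FV}, in which the field is proportional to the curvature. Families II--IV belong to the classical surfaces with three-parameter projective deformations \cite{F1}. We have not met V and VI in the literature, although special cases may occur in \cite{M}.

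A real member of VI, with a double source at infinity, is given by $u=\cosh x$, $v=\cosh y$, $\omega=\hbar/\big(4\sinh\frac{x-y}2\big)$ and
\begin{gather*}
\beta=\omega+\alpha\sinh x,\qquad V=\alpha^2(2uv-u^2-1)+3\omega^2+2\alpha\omega\sinh y+\eta,\\
\gamma=\omega-\alpha\sinh y,\qquad W=\alpha^2(2uv-v^2-1)+3\omega^2-2\alpha\omega\sinh x+\eta .
\end{gather*}

\subsection{Families I--V}

\emph{Family I.} By continuity we may assume that $S$ has simple roots $e_i$. Let $\mu_i$ be the strengths and $r_i=r(e_i)$. We have $\Delta=0$ and
\[
\mathcal S(z)\equiv s_0+s_1z+s_2z^2+\bar s_2z^3+\bar s_1z^4+\bar s_0z^5=\lambda^{-5/2}(1-z)^5S\Big(\frac{u-zv}{1-z}\Big).
\]
This vanishes at $z=r_i^{-2}$, so $Y=0$. The quantity $A-\varphi$ is the sum of the residues at $0$ and $\infty$ of
$z^{-3}\mathcal S(z)\big(\sum\mu_ir_i/(1-r_i^2z)\big)^2$. The residue theorem gives
\[
A-\varphi=\lambda^{3/2}\sum\frac{\mu_i^2S'(e_i)}{(u-e_i)^2(v-e_i)}=-\varphi .
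\]
Thus $A=\bar A=0$, and $D=0$.

\emph{Families II--IV.} We call three configurations \emph{special}:
\begin{itemize}
\item one simple source;
\item two simple sources whose strengths agree up to sign;
\item one double source of strength zero.
\end{itemize}
For these we find all solutions at once.

The first two have the form \eqref{II}. With $m=1/(p-q)$, eq.~\eqref{d3} says that
\[
(4\alpha^2-\hbar^2)\big(3E_1m^4-\tfrac32E_1'm^3+\tfrac14E_1''m^2\big)+2g_1m^2-g_1'm
\]
equals its barred version. Multiplied by $(p-q)^4$, it is cubic in $q$, and hence also in $p$. If $4\alpha^2\neq\hbar^2$, setting $q=p$ shows that $E_1=E_2$ is a sextic.

For $E=(p-e)^6$ and $g_1=(\alpha^2-4\eta)E''/10$, the product is the symmetric function $3(4\alpha^2-\hbar^2)(p-e)^3(q-e)^3$. Such sextics span all sextics. After subtracting this solution only the $g$-terms remain, and the same argument makes $g_1=g_2$ quadratic. This gives exactly II and III.

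For $M_j=\alpha j\lambda$ the equation is
\[
f_1'-\alpha^2(2S_1'+\lambda S_1'')=f_2'-\alpha^2(2S_2'-\lambda S_2'').
\]
Applying $\partial_u\partial_v$ gives $S_1'''=S_2'''=\text{const}$, and we obtain exactly IV.

\emph{Family V.} With $r=\sqrt{v/u}$, substitution gives
\[
\lambda^4\cE=6\mu(\mu^2-\eta)(r+1/r)+\text{const},
\]
which is symmetric.

\subsection{Diagonals and family VI}

Let all sources be finite, and put $x_i=\sqrt{u-e_i}$, $y_i=\sqrt{v-e_i}$, $r_i=y_i/x_i$. The line $u=v$ splits into \emph{diagonals}, one for each choice of signs $r_i=\pm1$. On a given diagonal we absorb these signs into $\rho$ and let $\delta$ be the sum of its residues. Then
\[
M_j=\delta-\tfrac j2\lambda\rho(u)-\tfrac{j(j-2)}8\lambda^2\rho'(u)+\dots,
\]
and
\begin{multline}\label{diag}
\lambda^4\cE=\delta(4\delta^2-\hbar^2)\big(3S_1-\tfrac32\lambda S_1'+\tfrac14\lambda^2S_1''\big)\\
+2\delta\lambda^2\big(f_1-\tfrac12S_1\rho^2+\tfrac\delta4(3S_1\rho'+2S_1'\rho)\big)+O(\lambda^3).
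\end{multline}
Put $\hat D=\lambda^4(\cE-\bar\cE)$.

Call the diagonal \emph{odd} if $(S_2,f_2)=-(S_1,f_1)$ along it, with $S_1\ne0$. Then $\hat D$ is even under $u\leftrightarrow v$. By \eqref{diag}, $\hat D=O(\lambda^4)$ if and only if
\begin{equation}\label{odd}
\delta=0,\quad\text{or}\quad \delta=\pm\hbar/2\ \text{ and }\ f_1=\tfrac12S_1\rho^2-\tfrac\delta4(3S_1\rho'+2S_1'\rho).
\end{equation}

Call it \emph{even} if $(S_2,f_2)=(S_1,f_1)$. Then $\hat D$ is odd under $u\leftrightarrow v$. Its coefficients of $\lambda$ and $\lambda^3$ are universal polynomials in $S_1,\dots,S_1''',\delta,\rho,\rho',\rho''$, since linear functions $f$ drop out. They vanish on family I, where these quantities are generic. So $\hat D=O(\lambda^5)$ on every even diagonal.

Suppose $\rho=\pm\alpha/P+\rho_1$ on two odd diagonals with $\delta=\hbar/2$, where $\alpha\ne0$ and $\rho_1=\hbar Q'/4Q$. The two values of $f_1$ in \eqref{odd} agree if and only if
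\begin{equation}\label{ric}
(S_1^2P^{-3}Q^{-2})'=0 .
\end{equation}

Now take VI with $n=0$. Let $e_1,e_2$ be the roots of $P$ and $e_3,e_4$ those of $Q$, all distinct. By \eqref{ric}, condition \eqref{odd} holds on all odd diagonals. The even diagonals are the zeros of $x_1y_2+x_2y_1$. Since \eqref{odd} is M\"obius invariant, $\hat f_i$ is regular at infinity as a form of degree one.

At a source $e_i$ of strength $\mu_i$, the function $S$ vanishes to order $k=1$ or $3/2$, and
\[
f_1=(2-k)\mu_i^2S/(u-e_i)^2+O(1).
\]
This cancels the pole of the other terms of \eqref{V}. So $V$ and $\gamma$ are holomorphic in the coordinate $x\sim(u-e_i)^{1-k/2}$, and they are even in $x$ when $k=3/2$. By \eqref{d3}, $\cE=O(1/x_i)$. The same holds for $\bar\cE$, which is linear in $a$ and otherwise bounded there. At infinity $\hat D=O(u^{5/2})$.

It follows that
\[
\frac{\hat D\,\prod_{i=1}^4x_iy_i}{\lambda^4(x_1y_2+x_2y_1)}
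\]
is an algebraic function without poles, and hence is constant.

To evaluate it, send $e_1,e_2$ to $0,\infty$. Then $u=p^2$, $v=q^2$, $S_1=p^3Q(u)$, $S_2=q^3Q(v)$, and the first two sources contribute $\mu(1+(q/p)^j)$ to $M_j$. Let $(u,v)\to(e_3,e_4)$. The term of $\lambda^4\cE$ that is singular in both variables comes from $-\lambda^3\bar aV_u$, and equals
\[
-\tfrac12\mu\eta\,\lambda^2(p+q)^3\,r_3/r_4 .
\]
By symmetry $\lambda^4\bar\cE$ has the same term. The constant is therefore zero.

Letting one or both of $e_3,e_4$ tend to roots of $P$, and taking linear combinations in $Q$, we obtain $n=1$ and $n=2$. Coinciding points follow by continuity. This proves the converse part of Theorem \ref{t1}.

\section{Reduction to finitely many sources}

Let $K_1$ and $K_2$ be the algebraic closures of the fields of meromorphic functions of $u$ alone and of $v$ alone. Let $K$ be the algebraic closure of their compositum. It contains $s_i$, $\Delta$, $\varphi$ and, by Section 2.2, also $I$ and $\bar I$.

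\subsection{Algebraicity}

We show that $a\in K$. Assume the contrary. Then $\bar a\notin K$ as well.

We use non-archimedean absolute values that are trivial on $K$. Suppose such a value is monomial in a transcendence basis $g_i$. Puiseux expansion then gives $|Xg|\le\|X\|\,|g|$ on every finite extension, where $\|X\|=\max(1,|Xg_i/g_i|)$. We call $X$ \emph{bounded} if $\|X\|=1$.

Suppose that $X,\bar X$ are bounded and $\Lambda=|a|>1$. Then $|\bar a|=\Lambda$, and \eqref{D}, \eqref{I} give
\[
\Lambda|Y|\le\max(|A|,|\bar A|),\qquad \Lambda^2|A|\le\max(|I|,\Lambda|Y|),
\]
together with the barred inequality. Hence
\begin{equation}\label{small}
Y=-I/a^3-\bar I/\bar a^3+O(\Lambda^{-5}),\qquad Y=0\ \text{ if }\ I=\bar I=0 .
\end{equation}
We shall deduce that $(a\bar a-\eta)Y=0$.

\medskip\noindent\emph{Case 1: $a$ and $\bar a$ are algebraically dependent over $K$.}

Then $K(a,\bar a)$ is a function field of one variable, closed under $X$ and $\bar X$. Consider a place with uniformizer $\pi$. If $X$ is unbounded, then $\omega=X\pi/\pi$ has a pole, of order $w$ say. For every $g$ of order $n\ne0$ we then have $Xg\sim n\omega g$.

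Let $a,\bar a$ be finite at the place, and suppose $|c|>1$ and $|c|\ge|\bar c|$. Since $Xa=c$, the operator $X$ is unbounded, so $|d|>|c|$. But \eqref{Ie} gives $|d|\le|c|$. By symmetry, both $c$ and $\bar c$ are finite. By \eqref{De}, $(a\bar a-\eta)Y$ is finite too.

Now let $a$ have a pole of order $k$, with $|a|\ge|\bar a|$. Since $\bar Xa=-\bar a$, the operator $\bar X$ is bounded. Suppose $X$ is not. Then $c\sim-k\omega a$ and $3d\sim(1+w/k)c^2/a$. The leading terms of \eqref{Ie} are
\[
s_0c^2\big[\tfrac23(1+w/k)(a^2-\eta c/a)+a^2\big].
\]
They cancel only if $w=2k$ and $2\eta c\sim3a^3$.

The leading terms of \eqref{De} are then $s_0c^2(4\bar a-13\eta/3a)$, so $a\bar a\sim13\eta/12$. Thus $\bar a$ has order $k$, and $-a=X\bar a\sim-c\bar a/a$. This gives $a\bar a\sim2\eta/3$, a contradiction. So $X$ is bounded, and $(a\bar a-\eta)Y$ vanishes at the place by \eqref{small}.

The function $(a\bar a-\eta)Y$ thus has a zero and no pole, and so it vanishes.

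\medskip\noindent\emph{Case 2: $a$ and $\bar a$ are independent.}

Since $\bar X(a^3-\eta c)=-3a(a\bar a-\eta)\neq0$, eq.~\eqref{Ie} and its barred version show that $K(\bar c,\bar a,a,c)$ is closed under $X$ and $\bar X$. Choose among these four generators a transcendence basis containing $a$ and $\bar a$. Take an absolute value extending the total degree in this basis, so that $|a|=|\bar a|=\Lambda>1$.

Suppose $|c|=R\Lambda$ with $R>1$, and $|c|\ge|\bar c|$. Then $c$ is not in the basis, $\|X\|=R$, and $X$ acts on leading parts as $c\,\partial_a$.

We also have $|\bar d|\le R^2\Lambda$. This follows from $\|\bar X\|\le R$ if $\bar c$ is not in the basis, and from $\bar I\in K$ if it is. For $N=3\bar a\bar d+\bar c^2$ we have $XN=-3a\bar d-21\bar a\bar c$. So the part of $N$ of size $R^2\Lambda^2$ does not depend on $a$.

The leading part of \eqref{De} is $s_0\bar a(acc_a+c^2)+\bar s_0aN=0$. It gives
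\[
c^2=k_1a+k_2/a^2,
\]
with $k_1,k_2$ independent of $a$ and not both zero. The leading terms of \eqref{Ie} are $s_0/3$ times
\[
(4k_1a^3+k_2)-\eta c\,(k_1-2k_2/a^3).
\]
Neither of these two terms vanishes. They do not cancel either: comparing the highest powers of $a$ in their squares gives $k_1=0$, and then $k_2=0$. This is a contradiction.

Hence $|c|,|\bar c|\le\Lambda$. By \eqref{Ie}, also $|d|,|\bar d|\le\Lambda$, so $X$ and $\bar X$ are bounded and \eqref{small} applies. By \eqref{id}, $|\Theta|<1$, and therefore $\Delta=\bar\Delta=0$.

It remains to show that $I=\bar I=0$. Replace all $M_j$ by their homogeneous parts of degree one. These satisfy \eqref{tower}, $Y=0$, and $A=\bar A=0$ with $\varphi$ omitted. By \eqref{id} and \eqref{small} they also satisfy
\begin{equation}\label{lead}
(\bar XX-15)(I/a^3+\bar I/\bar a^3)=0 .
\end{equation}
Since $\Delta=0$, applying $X$ and $\bar X$ to $Y=0$ shifts the indices in this six-term recurrence for the $M_j$.

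On the field of these homogeneous parts, take a new monomial absolute value with $|a|<1$ and the other basis elements of size $1$. By the recurrence, $m=\max_j|M_j|$ is attained among any five consecutive $M_j$.

Suppose $m>1$. Then $A=\bar A=0$ give $|c|,|\bar c|<m$. In $X^2A=0$, every term other than $24s_0d^2$ contains one of $a,\bar a,c,\bar c$. So $|d|<m$ as well, which is impossible. Hence $m=1$.

Eq.~\eqref{lead} now reads $12I\bar ac/a^5=O(a^{-4})$. If $I\neq0$, then $|c|\le|a|$. So $c$ is not in the basis and $X$ is bounded. Then $|M_j|\le|a|<m$ for all $j>0$, a contradiction. Thus $I=0$. Likewise $\bar I=0$, and so $Y=0$.

\medskip
In both cases one of the following now holds.
\begin{enumerate}
\item $a\bar a=\eta$. Then $\bar X(a^2)=-2\eta$, so $a^2\in K$.
\item $Y=0$ and $\Delta\ne0$. Then $\Theta=0$ and $\bar X(a^6\Delta)=-6a^5\Theta=0$, so $a^6\in K$.
\item $Y=0$ and $\Delta=\bar\Delta=0$. Then $X^5s_0$ is a multiple of $\bar s_0$ and $X^6s_0=0$, which says that $S_1=S_2$ is a quintic. Eq.~\eqref{tower} together with $Y=XY=0$ is a closed linear system for five functions. The sources at the roots of the quintic give five independent solutions, all in $K$.
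\end{enumerate}
Each alternative contradicts our assumption. Therefore $a,\bar a\in K$.

\subsection{Finite rank}

The ring $K_1\otimes_{\mathbb C}K_2$ has no nonzero proper ideal stable under $\partial_u$. To see this, take an element of the ideal with the fewest terms, normalize one factor from $K_1$ to be $1$, and differentiate. The same holds for $\partial_v$.

Choose smooth affine varieties $Y_i$, with function fields in $K_i$, such that $a$ and $\bar a$ are algebraic functions on $Y_1\times Y_2$. Let $\pi=0$ be a prime divisor that dominates both factors. It defines a prime ideal of height one in $K_1\otimes K_2$, which is not stable. So $\pi_u$ and $\pi_v$ are units along it.

Expand $a$ and $\bar a$ in Puiseux series in $\pi$. Let $j$ be the least exponent that occurs and is negative or fractional. If $\lambda$ is a unit, the terms $\pi^{j-1}$ in \eqref{ED} cannot cancel. Otherwise we may take $\pi=\lambda$. Then $-ja_j=j\bar a_j=(\bar a_j-a_j)/2$, which forces $j=1$. So no such exponent exists.

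Thus $a$ and $\bar a$ have poles and branching only along divisors coming from a single factor. We remove these by shrinking the $Y_i$. By purity of the branch locus \cite[Exp.~X]{SGA}, $a$ and $\bar a$ are regular on a finite unramified cover of $Y_1\times Y_2$. Since $\pi_1(Y_1\times Y_2)=\pi_1(Y_1)\times\pi_1(Y_2)$, this cover is dominated by a product of covers. Hence $a,\bar a\in K_1\otimes K_2$.

The function $k=a_v$ satisfies $2\lambda k_{uv}=k_u-k_v$. Write $k=\mathbf p(u)^T\mathbf q(v)$, with linearly independent components in each vector. Choose a constant $t$ such that the operators $T=2(u-t)\partial_u+1$ and $T=2(v-t)\partial_v+1$ are injective on the respective spans. The equation becomes
\[
(T\mathbf p)^T\mathbf q'=\mathbf p'^{\,T}\,T\mathbf q .
\]
So $\mathbf p'=C\,T\mathbf p$ and $\mathbf q'=C^T\,T\mathbf q$ for a constant matrix $C$. Integrating,
\[
k=\mathbf q_0^T\big[(1-2(u-t)C)(1-2(v-t)C)\big]^{-1/2}\mathbf p_0 .
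\]
By the Jordan form of $C$, this is a finite combination of Taylor coefficients in $e$ of $[(u-e)(v-e)]^{-1/2}$, at points $e$ of the Riemann sphere. These are the functions $a_v$ of sources. Finally, $k$ determines $(a,\bar a)$ up to a common constant, which is a source at infinity. This proves \eqref{src}.

\section{Completeness of the list}

The special configurations were solved in Section 3.2. Let the configuration be non-special, with $\ell$ finite sources of total multiplicity $N$. We determine the linear space of all $(S_1,S_2,f_1,f_2)$ with $D=0$.

\subsection{Moving zeros}

We claim that $\bar a$ vanishes on a curve other than $u=\text{const}$, $v=\text{const}$ or $u=v$. We call such a curve a \emph{moving zero}.

Fix a generic $u$, and multiply $\bar a^2$ over the $2^{\ell-1}$ choices of signs of the $r_i$, taken modulo an overall sign. The product is rational in $v$ and has $2^{\ell-1}(2N-\ell-1)$ finite zeros. None of them is independent of $u$. The order at $v=u$ is twice the number of choices with $\delta=0$.

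Suppose there is no moving zero. If some strength is nonzero, at most half of the choices have $\delta=0$, so $2N-\ell\le2$. Then $N=\ell=1$, or $N=\ell=2$ with $\mu_1=\pm\mu_2$. If all strengths vanish, then $2N-\ell=3$, so $\ell=1$ and $N=2$. These are the special configurations, and the claim follows.

On a moving zero of $\bar a$ we have $a\neq0$, by uniqueness in the Cauchy problem for \eqref{ED}. By symmetry, $a$ also has a moving zero.

We have
\begin{equation}\label{Ib}
\frac{\bar I}{\bar a^2}=\Phi-\frac\eta2s_2+s_1\Big(\frac{2\eta a}{\bar a}-a^2\Big)+s_0\Big(\frac{2\eta c}{\bar a}+\frac{\eta a^2}{\bar a^2}-2ac\Big)+\frac{\dots}{\bar a^2},
\end{equation}
where the dots contain only $\bar a,\bar c,\bar d$, $\lambda^{\pm1/2}$ and functions of $v$. Applying $\bar X$ gives
\begin{equation}\label{Z}
X(s_0Z^2)=2ZG_0,\qquad Z=a\bar a^2-\eta\,(3\bar a+a\bar c/\bar a).
\end{equation}
Here $G_0$ is a polynomial in $1/\bar a$ and the $M_j$ with $j<0$. Its coefficients involve only $\lambda^{\pm1/2}$ and functions of $v$.

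Eq.~\eqref{Z} is a first order linear equation for $S_1$. Its coefficient depends on $v$, because $Z$ has a pole on the moving zero. Comparing two values of $v$ shows that $S_1\in\mathbb C(u,x_i/x_j)$. By \eqref{Ib} the same holds for $f_1$, and similarly for $S_2$ and $f_2$.

If $S_1=S_2=0$, then $\bar X(a^2\varphi)=0$. The moving zero of $a$ forces $\varphi=0$. So $S_1,S_2$ determine $f_1,f_2$ up to a trivial change.

The solution space is invariant under the bar and under the sign changes $(x_i,y_i)\to-(x_i,y_i)$. We may therefore decompose it and assume
\begin{equation}\label{J}
S_1=R(u)\prod_{i\in J}x_i,\qquad S_2=\pm R(v)\prod_{i\in J}y_i,
\end{equation}
with $R\ne0$ rational, $|J|$ even, and $f_1,f_2$ of the same symmetry. We call this solution \emph{even} if $J=\emptyset$ and the sign is $+$, and \emph{odd} otherwise. As a binary quintic, $S_1$ has orders of vanishing that add up to five. We now bound these orders.

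\subsection{Ordinary points and simple sources}

Let $u_1$ not be a source. Then $\bar a(u_1,\cdot)\not\equiv0$. We claim that also $Z(u_1,\cdot)\not\equiv0$. Indeed,
\[
\bar X\big(a^4/4-\eta a^3/\bar a\big)=-a^2Z/\bar a .
\]
On the line $u=u_1$, rescale $a$ and choose a coordinate $z$, fractional linear in $v$, so that $\bar X=\partial_z$. If $Z=0$, then $a^4/4+\eta a^3/a_z=k$ is constant. So $a^2+4k/a^2$ is linear in $z$ with slope $-8\eta$. Then $a$ is a sum of two square roots of linear functions, each of slope $-2\eta$. This is a special configuration, which proves the claim.

By \eqref{Z}, $S_1$ has no pole at $u_1$.

Let $e$ be a simple source. As $u\to e$, the $M_j$ with $j<0$ tend to their values for the remaining sources. So $G_0$ is bounded, and
\[
Z=a(\bar a^2-\eta\bar c/\bar a)+O(1).
\]
If the bracket does not vanish identically on $u=e$, then $Z$ has order $-1/2$. Eq.~\eqref{Z} then shows that $S_1Z^2$ is bounded. So $S_1$ has order at least $1$ at $e$.

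If the bracket vanishes, then $\bar X(\bar a^{-2})=-2/\eta$ on $u=e$. The remaining sources are then a single simple source of strength $\pm\hbar/4$, which is the configuration of family V. In the coordinates of that family, $Z\to\pm\frac34\hbar(\mu^2-\eta)$. This is nonzero because the configuration is not special. By \eqref{Z}, the order of $S_1$ is now $0$ or at least $1$.

\subsection{Multiple sources}

Move a source of multiplicity $m\ge2$ to infinity. Let $S_1\sim\sigma u^k$ and $S_2\sim\pm\sigma v^k$, so that the order of $S_1$ there is $5-k$. We claim:
\begin{quote}
If $k\ge3-m$, then $k$ is an integer and $k\le5-m$. Moreover the sign is $+$, unless $m=2$ and $k\le2$.
\end{quote}

Let $u$ and $v$ grow at the same rate. The leading part of $a$ is $\lambda$ times a homogeneous polynomial of degree $m-2$. This polynomial does not vanish on $u=0$, $v=0$ or $u=v$. The same holds for $\bar a$.

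Let the $f_i$ grow like $t^l$. They balance the terms of $D$ that are cubic in the $M_j$ when $l=k+2m-4$. The terms containing $\eta$ are of lower order.

Suppose $l>k+2m-4$, so that $l>m-1$. Then the $f$-terms must cancel among themselves. The term of $\cE$ containing $f_1$ is nonzero and involves only powers of $u$ of exponent at least $l-1$. The term of $\bar\cE$ containing $f_2$ has degree at most $m-2$ in $u$. So cancellation is impossible.

The leading parts therefore solve $D=0$ with $\eta=0$. For $m=2$ this is the equation of family IV, and the claim follows.

For $m\ge3$, the leading part of $a$ has a moving zero. Since $\bar X(a^2A)=0$, we get $A=0$, and likewise $\bar A=0$. Then $Y=0$ and $\Theta=0$. Next, $\bar X(a^6\Delta)=0$ gives $\Delta=0$. So $\sigma t^k$ is a quintic common to both variables. By $Y=0$, it has a root of multiplicity at least $m$ at infinity, as in Section 4.1. This proves the claim.

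In every case the order of $S_1$ at a source of multiplicity $m\geq2$ is at least $m$. Thus $S_1$ has no poles, and consequently $k\ge0$.

\subsection{End of the proof}

\noindent\emph{Case 1: even solutions.}

Here $S_1=S_2$ is a quintic. It vanishes at every source to at least the multiplicity of that source, and so we are in family I. The only exception is order $0$ in Section 5.2, and this is removed by subtracting a multiple of V.

\medskip\noindent\emph{Case 2: odd solutions.}

By changing a branch we can make the sign in Section 5.3 negative. So every multiple source is double, and the order of $S_1$ there is at least $3$ and is not $7/2$.

At a simple source the order is at least $1$, and it is at least $3/2$ if the source lies in $J$. The exceptional order $0$ could occur only for two simple sources with $J=\emptyset$. That case is excluded next.

Suppose $J=\emptyset$ and all sources are simple. Then all diagonals are odd. By \eqref{odd}, all sums $\sum\pm\mu_i$ lie in $\{0,\pm\hbar/2\}$. Three nonzero numbers have at least four distinct signed sums. So there is either one source of strength $\pm\hbar/2$, or two of strength $\pm\hbar/4$. Both configurations are special.

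Since the orders add up to five, two possibilities remain. Either $J$ consists of two simple sources, or $J=\emptyset$ and there is exactly one double source. Let $P$ be the monic quadratic with these two sources as roots, or with the double source as a double root. Then
\[
S_1=P^{3/2}Q,\qquad \deg Q\le2 .
\]
All other sources are simple, and they are roots of $Q$.

Let $\nu$ be the total strength at the roots of $P$ on an odd diagonal. Flipping the signs of the other sources keeps the diagonal odd. So all signed sums of $\nu$ and the other strengths lie in $\{0,\pm\hbar/2\}$. Up to signs there are four possibilities.
\begin{enumerate}
\item $\nu=0$, with two further sources of strength $\hbar/4$. This is VI with $n=0$.
\item $\nu=0$, with one further source $\epsilon$ of strength $\hbar/2$. Eq.~\eqref{ric} gives $Q\propto(t-\epsilon)^2$. This is VI with $n=0$ and $\epsilon_1=\epsilon_2$.
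\item $\nu=\hbar/4$, with one further source of strength $\hbar/4$. This is VI with $n=1$.
\item $\nu=\hbar/2$, with no further source. This is VI with $n=2$.
\end{enumerate}
The case $\nu=0$ with no further source is special. In each of the four cases $f_1$ is fixed by \eqref{odd} and agrees with \eqref{VI}. Theorem \ref{t1} is proved.

\section{Polar and cartesian types}

\subsection{Polar type}

Let $u'\ne0$ and let $v$ be constant. Replacing $F$ by $F-vH$, we take $v=0$. If $\gamma=0$, then $y$ is cyclic, so we assume $\gamma\neq0$. Put $p=u^{-1/2}$. Eq.~\eqref{d1} and \eqref{d2} give
\begin{gather*}
\gamma=pq',\quad \beta=-p'\xi,\quad \xi=q(y)+k(p),\quad p'^2=E_1(p),\quad q'^2=E(q),\\
V=(2E_1+\tfrac12pE_1')\xi^2+2pE_1k'\xi+V_0(p),\\
W=(2E+\tfrac12qE')p^2+E'\!\int\! pk\,dp+W_0(q).
\end{gather*}
Eq.~\eqref{d3} becomes
\begin{equation}\label{pol}
4\eta E_1''-2V-pV_p=2W+\xi W_q-4\eta E'' .
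\end{equation}
The left side is quadratic in $q$. With $\Omega=W_{qqq}$, $e=E'''$ and $z=p^2/2$, we therefore have
\begin{equation}\label{Om}
\xi\Omega_q+5\Omega=4\eta e'',\qquad \Omega_z=\xi e'+7e .
\end{equation}
Put $L=\xi^2e''+13\xi e'+35e$. Differentiating \eqref{Om} in $z$ gives $k_z\Omega_q+L=0$.

\medskip\noindent\emph{Case 1: $k$ is constant.}

A shift of $q$ makes $k=0$. Then $L=0$, so $e$ is a combination of $q^{-5}$ and $q^{-7}$, and $\Omega$ is found from \eqref{Om}.

\medskip\noindent\emph{Case 2: $k$ is not constant.}

Put $\pi=dz/dk$. Then $\Omega_q=-\pi L$, and compatibility with \eqref{Om} gives
\[
\pi_kL+3\pi(\xi e''+7e')=0 .
\]
If $e''=0$, this equation forces $e'=0$. Then $\Omega_q=-35\pi e$, and the $q$-derivative of \eqref{Om} gives $e=0$ and $\Omega=0$.

If $e''\ne0$, the rational function $(\xi e''+7e')/L$ of $k$ must be independent of $q$. Without cancellation, both $q+7e'/e''$ and $2q+13e'/e''$ would be constant, which is impossible. After a shift, the quotient is therefore $1/k$. This gives $e=Cq^{-5}$ and $\pi=\pi_0k^{-3}$. The $q$-derivative of \eqref{Om} then yields $\pi_0=-4\eta$.

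We sum up as follows.

\begin{theorem}\label{t2}
For the polar type with $\gamma\ne0$, after a shift of $q$, we have $(E,W)=(E^0,W^0)+(E^*,W^*)$. The first pair has $E$ and $W_0$ polynomial of degree at most two. The second pair is zero, or
\[
k=0,\quad E^*=\frac{C_1}{q^2}+\frac{C_2}{q^4},\quad W^*=C_1\Big(\frac{p^2}{q^2}-\frac{12\eta}{q^4}\Big)-\frac{20\eta C_2}{q^6}+\frac{C_3}{q^2},
\]
or
\[
k^2=\frac{4\eta}{p^2+C_0},\quad E^*=\frac{C_1}{q^2},\quad W^*=4\eta C_1\Big(\frac1{k^2q^2}-\frac2{kq^3}\Big).
\]
The second pair drops out of \eqref{pol}. The only remaining conditions are the coefficients of $q^2$, $q$ and $1$ in \eqref{pol}. They are linear ordinary differential equations for $E_1$, $\int pk\,dp$ and $V_0$, in this order.
\end{theorem}

\subsection{Cartesian type}

If $u$ and $v$ are constant, then $\beta=\beta(x)$ and $\gamma=\gamma(y)$, and $\hbar$ disappears from \eqref{d3}. If $\beta\gamma=0$, a coordinate is cyclic. Otherwise write $\beta=p'$ and $\gamma=q'$, with $p'^2=E_1(p)$ and $q'^2=E_2(q)$. Then
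\[
V=-qE_1'+V_0(p),\qquad W=-pE_2'+W_0(q),\qquad V_p=W_q .
\]
So $E_1$ and $E_2$ are cubics with the same leading coefficient. This is the system found in \cite{DGRW,BW}.

\section{Conclusions}

Theorems \ref{t1} and \ref{t2}, together with Section 6.2, give the local form of every analytic operator \eqref{H} with a genuinely second order integral. We note three consequences.

1. Quantum integrability is not just classical integrability with a corrected potential. In III, V and VI the magnetic field itself depends on $\hbar$. For VI, eq.~\eqref{diag} with the quantum term removed shows that no choice of potential gives the same metric and field a classical integral of the same form.

2. For the generic type, the Gaussian curvature is
\[
\frac{S_1-S_2}{2\lambda^3}-\frac{S_1'+S_2'}{4\lambda^2}.
\]
It is constant exactly when $S_1=S_2$ is a polynomial of degree at most three, and it vanishes when the degree is at most two. Family VI is odd and cannot contribute. The elliptic and parabolic cases in the plane are therefore the members of I--V, and their sums, that have such an $S$.

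3. Eq.~\eqref{d2} and \eqref{d3}, for the functions $(-2i\beta/\hbar,\,-2i\gamma/\hbar,\,2V/\hbar^2,\,2W/\hbar^2)$, are the Gauss--Codazzi equations of a surface in projective three-space \cite{F1}. The surface is non-ruled when $\beta\gamma\ne0$. Its projective deformations change $V$ by a function of $x$ and $W$ by a function of $y$. They form a linear space, of dimension at most three by Cartan \cite{C}.

In a two-dimensional subspace a generic element has both components nonzero. A basis can thus be brought to the form $(1,-1)$, $(-u,v)$, and this is eq.~\eqref{d1}. Our results therefore list all complex analytic non-ruled surfaces with at least a two-parameter family of projective deformations.

We have not determined which members of the list extend smoothly to closed surfaces, and we have not treated coefficients that are only smooth. The spectra of the systems in families V and VI also remain to be studied.

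\end{document}
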